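# A short proof of the capacity of summation over the symmetric quantum erasure MAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Jafar determined the optimal quantum communication cost of summing replicated data held by entangled servers, when some answers may be erased and the receiver has a given amount of prior entanglement. We give a short proof of their theorem for all parameters. Achievability follows from one explicit code, analysed by polynomial interpolation and one character sum. The converse follows, without case distinctions, from one nondecreasing sequence of real numbers. The same code proves their inner bound for arbitrary storage and erasure patterns. The only non-elementary result we use is strong subadditivity of entropy.

## 1. The theorem

We use the model of [1]. There are data servers $1,\dots,S$ and an auxiliary server $0$, which represents the receiver's prior entanglement. An input consists of $K$ streams $w_1,\dots,w_K\in\mathbb F_d^L$. Stream $k$ is stored on a set of servers $\mathcal W_k\subseteq[S]=\{1,\dots,S\}$. We are also given a family of erasure patterns $E\subseteq[S]$.

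In a *scheme*, the servers share a quantum state that does not depend on the input. Each data server applies to its part a channel that depends on the streams it stores. Server $0$ does nothing. Each server $s$ then sends its system, which has dimension $\delta_s$. For each pattern $E$, there must be a measurement of the systems outside $E$ that returns $w_1+\dots+w_K$ with certainty on every input.

The *cost vector* of the scheme is $(\Delta_0,\dots,\Delta_S)$, where $\Delta_s=(\log_d\delta_s)/L$. Let $\mathfrak D^*$ be the closure of the set of cost vectors. Repeating a scheme preserves its cost, so we may equally require $L\to\infty$. The set $\mathfrak D^*$ is convex, because schemes can be run side by side. It is upward closed, because servers can append unused systems.

The *symmetric problem* has integer parameters $S\ge\alpha>\beta\ge0$. There is one stream for each $\alpha$-subset of $[S]$, and each $\beta$-subset is an erasure pattern. The capacity $C(\Delta_0)$ is the maximum of $1/(\Delta_1+\dots+\Delta_S)$ over vectors in $\mathfrak D^*$ with the given $\Delta_0$. Put
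$$\gamma=\alpha-\beta,\qquad r=\min\{\beta,\,S-\alpha\},$$
and note that $S-2r\ge\gamma>0$.

**Theorem 1** (Yao and Jafar [1, Theorem 3]). *In the symmetric problem, every vector in $\mathfrak D^*$ satisfies*
$$2\gamma\Delta\ge1,\qquad \Delta_0+(S-2r)\Delta\ge\frac{\alpha-r}{\gamma},\tag{1}$$
*where $\Delta=(\Delta_1+\dots+\Delta_S)/S$. Conversely, if $\Delta_0,\Delta\ge0$ satisfy (1), then $(\Delta_0,\Delta,\dots,\Delta)\in\mathfrak D^*$.*

Substituting the value of $r$ gives the statement as it appears in [1]: $C(\Delta_0)=1/(S\Delta^*)$, where
$$
\Delta^*=\begin{cases}
\max\left\{\dfrac1{2(\alpha-\beta)},\ \dfrac{1-\Delta_0}{S-2\beta}\right\},& S\ge\alpha+\beta,\\[3mm]
\max\left\{\dfrac1{2(\alpha-\beta)},\ \dfrac1{\alpha-\beta}-\dfrac{\Delta_0}{2\alpha-S}\right\},& S<\alpha+\beta.
\end{cases}
$$

## 2. Previous work and what is new

The only earlier proof of the full theorem that we know is the one in [1]. Summation without erasures was treated in [2]. The single-stream case $\alpha=S$ corresponds to the entanglement-assisted Singleton bound [3], whose tightness is explained in [4].

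**Achievability.** The proof in [1] uses two families of codes. The quantum family is built on the $N$-sum box [5], which rests on the stabilizer formalism. It also needs a rank lemma from [2], a subspace-intersection argument, two applications of the Schwartz–Zippel lemma, and a twirling lemma that converts erasures into Pauli errors. The classical family is imported from a theorem on robust network function computation [6].

Section 3 replaces all of this by one explicit code. One part of the sum can be interpolated from a standard-basis measurement of the surviving qudits. The other part can be interpolated from a Fourier-basis measurement. Each part is obtained with certainty, so both can be obtained together. The classical code is the case in which the second part is empty.

For Theorem 1, any extension of $\mathbb F_d$ with at least $\max\{S,2\alpha\}$ elements suffices. The existence arguments in [1] use fields larger than both $\binom S\alpha$ and $\binom S\beta$.

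**Converse.** The proof in [1] combines a cut-set reduction to a Singleton bound with separate arguments for $S\ge\alpha+\beta$ and $S<\alpha+\beta$. It uses the Holevo bound and imports a conditional quantum Han inequality from [7].

Section 4 reads every bound off one monotone sequence and needs none of these intermediate results. The underlying entropy inequalities are the same as in [1], and the use of weak monotonicity for this problem is due to [1]. Our argument also shows that $S$ streams and $S$ erasure patterns already force the same capacity (Section 5).

**Borrowed ideas.** Polynomials that vanish at the servers lacking a stream come from gradient coding [8]. The fact that a superposition over a code becomes a superposition over its dual in the Fourier basis underlies CSS codes [9]. Dual Reed–Solomon codes also underlie the rank lemma of [2] and the secret-sharing scheme of [10, §5.4]. Averaging entropies over subsets goes back to Han [11] and is used for quantum codes in [7]. Our contribution is the direct proof assembled from these ideas.

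## 3. Achievability

Suppose server $s$ is allotted $n_s\ge0$ qudits. For arbitrary storage sets and erasure patterns, put
$$n=\sum_{s=0}^S n_s,\qquad a=\min_k\sum_{s\in\mathcal W_k}n_s,\qquad b=\max_E\sum_{s\in E}n_s,$$
$$\ell=\ell(n_0,\dots,n_S)=\max\bigl\{a-b,\ \min\{n,2a\}-2b\bigr\}.\tag{2}$$
Thus each stream is known to the owners of at least $a$ of the $n$ qudits, and at most $b$ qudits are erased.

**Proposition 2.** *If $a>b$, there is a scheme with cost vector $(n_0,\dots,n_S)/\ell$.*

**Proof.** Take a field $\mathbb F$ of order $q=d^e\ge n$ and distinct points $\theta_1,\dots,\theta_n\in\mathbb F$, one for each qudit. The qudits have dimension $q$. We compute the sum of streams in $\mathbb F^\ell\cong\mathbb F_d^{e\ell}$, so $L=e\ell$ and $\delta_s=d^{en_s}$. This gives the stated cost.

Let $P_j\subset\mathbb F[T]$ be the space of polynomials of degree less than $j$, with $P_0=\{0\}$. By interpolation, the vectors
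$$|f\rangle=|f(\theta_1)\rangle\otimes\dots\otimes|f(\theta_n)\rangle,\qquad f\in P_n,$$
form the standard basis of the $n$ qudits. Define a nondegenerate bilinear form on $P_n$ by
$$B(f,h)=\sum_{i=1}^n\mu_i f(\theta_i)h(\theta_i),\qquad \mu_i=\prod_{j\ne i}(\theta_i-\theta_j)^{-1}.$$
If $\deg(fh)<n$, Lagrange's formula shows that $B(f,h)$ is the coefficient of $T^{n-1}$ in $fh$. This coefficient is zero for $f\in P_{n-a}$ and $h\in P_a$. Counting dimensions gives
$$P_{n-a}^{\perp}=P_a.\tag{3}$$

*Step 1: write the data as polynomials.* Let $m=\max\{a,n-a\}$. Use the symbols of stream $k$ as the coefficients of two polynomials
$$u_k\in\operatorname{span}\{T^j: n-a\le j<n-b\},\qquad v_k\in\operatorname{span}\{T^j: m\le j<n-b\}.$$
The number of coefficients is $(a-b)+\max\{0,n-b-m\}=\ell$, as required. The receiver must find $u=\sum_k u_k$ and $v=\sum_k v_k$.

Let $p_k$ be the product of $T-\theta_i$ over the qudits $i$ whose owners do not store stream $k$. Then $\deg p_k\le n-a$. Set
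$$x=\sum_k\bigl(u_k-(u_k\bmod p_k)\bigr),\qquad z=\sum_k\bigl(v_k-(v_k\bmod p_k)\bigr),$$
so that
$$x\in u+P_{n-a},\qquad z\in v+P_{n-a}.\tag{4}$$
The $k$th summands are divisible by $p_k$, so they vanish at $\theta_i$ whenever the owner of qudit $i$ lacks stream $k$. That owner can therefore compute $x(\theta_i)$ and $z(\theta_i)$ from its own data. At server $0$ both values are zero.

*Step 2: encode.* Fix a nontrivial additive character $\chi$ of $\mathbb F$. The servers share the state proportional to $\sum_{c\in P_{n-a}}|c\rangle$. The owner of qudit $i$ applies the unitary
$$|t\rangle\mapsto\chi\bigl(\mu_i\,t\,z(\theta_i)\bigr)\,|t+x(\theta_i)\rangle,$$
which is the identity at server $0$. The resulting state is
$$|\psi\rangle\ \propto\sum_{c\in P_{n-a}}\chi\bigl(B(c,z)\bigr)\,|c+x\rangle.$$

*Step 3: decode either $u$ or $v$.* Measuring all qudits in the standard basis gives a polynomial in $x+P_{n-a}=u+P_{n-a}$.

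Alternatively, measure in the Fourier basis
$$|\hat y\rangle=q^{-n/2}\sum_{f\in P_n}\chi\bigl(B(f,y)\bigr)|f\rangle=\bigotimes_{i=1}^n\Bigl(q^{-1/2}\sum_{t\in\mathbb F}\chi\bigl(\mu_i\,t\,y(\theta_i)\bigr)|t\rangle\Bigr),\qquad y\in P_n.$$
This is also an orthonormal product basis, and qudit $i$ reports $y(\theta_i)$. The amplitude $\langle\hat y|\psi\rangle$ is a multiple of
$$\sum_{c\in P_{n-a}}\chi\bigl(B(c,z-y)\bigr),$$
which vanishes unless $z-y\in P_{n-a}^\perp$. By (3) and (4), the outcome lies in $z+P_a\subseteq v+P_m$.

After the erasures, the receiver keeps any $n-b$ surviving qudits. Both bases are product bases, so measuring only these qudits gives $n-b$ values of a polynomial in $u+P_{n-a}$ or in $v+P_m$, respectively.

In the standard basis, this polynomial has degree less than $n-b$. The receiver interpolates it and deletes the terms of degree less than $n-a$, which leaves $u$. If $m\ge n-b$, then $v=0$ and the proof is complete. Otherwise the polynomial in the Fourier basis also has degree less than $n-b$. Interpolating it and deleting the terms of degree less than $m$ leaves $v$.

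*Step 4: decode both.* On the kept qudits, let $\Pi_{u'}$ project onto the span of the standard basis vectors that Step 3 decodes to $u'$. These projectors form a projective measurement. If $\sigma$ is the state of the kept qudits, Step 3 gives $\operatorname{Tr}(\Pi_u\sigma)=1$, and hence $\Pi_u\sigma\Pi_u=\sigma$. So this measurement returns $u$ and leaves the state unchanged. The receiver then measures in the Fourier basis and obtains $v$. ∎

**Proof of achievability in Theorem 1.** Give one qudit to each data server and $n_0$ qudits to server $0$. Then $n=S+n_0$, $a=\alpha$ and $b=\beta$, and Proposition 2 achieves $(\Delta_0,\Delta)=(n_0/\ell,1/\ell)$.

If $S\ge2\alpha$, take $n_0=0$, so that $\ell=2\gamma$. Every nonnegative solution of (1) is coordinatewise at least the achieved point $(0,1/(2\gamma))$.

If $S<2\alpha$, the set of nonnegative solutions of (1) has the two vertices
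$$\left(\frac{2\alpha-S}{2\gamma},\ \frac1{2\gamma}\right)\qquad\text{and}\qquad\left(0,\ \frac{\alpha-r}{\gamma(S-2r)}\right)=\left(0,\ \frac1{\max\{\gamma,S-2\beta\}}\right).$$
They are achieved by $n_0=2\alpha-S$ and $n_0=0$, respectively. Convexity and upward closure give the whole region. ∎

## 4. The converse

Logarithms are to base $d$. Write $H$ for von Neumann entropy and $H(X|Y)=H(XY)-H(Y)$. We use strong subadditivity [12] in its two standard forms [13, Theorem 11.14]. For every state of finite-dimensional systems $X,Y,Z$,
$$H(X|YZ)\le H(X|Y),\tag{5}$$
$$H(X|Y)+H(X|Z)\ge0.\tag{6}$$
The second form is called weak monotonicity. Taking one conditioning system to be trivial in each gives
$$|H(X|Y)|\le H(X)\le\log\dim X.\tag{7}$$

Fix a scheme for the symmetric problem, and let $\Delta=(\Delta_1+\dots+\Delta_S)/S$. Identify each set of servers with the system it sends, and write unions by juxtaposition. Let $\bar H$ denote entropy in the encoded state for a fixed input, averaged uniformly over all inputs. Inequalities (5)–(7) also hold for $\bar H$.

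Let $\pi_1,\dots,\pi_S$ be a uniformly random ordering of the data servers, and define
$$g_j=\Delta-\frac1L\,\mathbb E\,\bar H(\pi_j\mid 0\,\pi_1\cdots\pi_{j-1}),\qquad 1\le j\le S.$$
Informally, $g_j$ is the dense-coding rate of the $j$th server when the receiver holds system $0$ and the earlier systems. For $Y=\{\pi_1,\dots,\pi_i\}$ and $X=\{\pi_{i+1},\dots,\pi_j\}$, we have $\mathbb E\log\dim X=(j-i)L\Delta$, and telescoping gives
$$g_{i+1}+\dots+g_j=(j-i)\Delta-\frac1L\,\mathbb E\,\bar H(X|0Y).\tag{8}$$

**Lemma 3.**

- **(a)** $0\le g_1\le\dots\le g_S\le2\Delta$.
- **(b)** $g_{S-\alpha+1}+\dots+g_{S-\beta}\ge1$.
- **(c)** $g_{r+1}+\dots+g_{S-r}\le\Delta_0+(S-2r)\Delta$.

**Proof.** (a) The bounds $0\le g_j\le2\Delta$ follow from (7). By (5),
$$\bar H(\pi_{j+1}\mid0\,\pi_1\cdots\pi_j)\le\bar H(\pi_{j+1}\mid0\,\pi_2\cdots\pi_j).$$
Since $(\pi_2,\dots,\pi_{j+1})$ has the same distribution as $(\pi_1,\dots,\pi_j)$, taking expectations gives $g_{j+1}\ge g_j$.

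(b) Fix an ordering. Let $Y$ be the first $S-\alpha$ servers and $X$ the next $\alpha-\beta$. Let the stream stored on $[S]\setminus Y$ run through its $d^L$ values, with all other streams fixed.

The resulting states all have the same marginal on $0Y$. Indeed, these servers do not see the varying stream, and the channels of the other servers preserve trace. The marginals on $0YX$ have mutually orthogonal supports, because only $\beta$ servers are missing and the $d^L$ sums are distinct.

The entropy of a uniform mixture of $d^L$ states with orthogonal supports is $L$ plus their average entropy. Hence $H(X|0Y)$ in the uniform mixture equals $L$ plus the average of $H(X|0Y)$ in the individual states. By (7), it is at most $\log\dim X$. Averaging over the other streams gives
$$L+\bar H(X|0Y)\le\log\dim X.$$
Take expectations over the ordering and apply (8).

(c) Let $Y$ be the first $r$ servers, $Z$ the last $r$, and $X$ the remaining $S-2r$. The pairs $(X,Y)$ and $(X,Z)$ have the same distribution, so (6) gives $\mathbb E\,\bar H(0X|Y)\ge0$. By (7),
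$$\mathbb E\,\bar H(X|0Y)=\mathbb E\,\bar H(0X|Y)-\mathbb E\,\bar H(0|Y)\ge-\log\delta_0=-L\Delta_0.$$
Now apply (8). ∎

**Proof of the converse in Theorem 1.** The $\gamma$ terms in (b) have mean at least $1/\gamma$. Each is at most $2\Delta$, so $2\gamma\Delta\ge1$.

The sequence is nondecreasing and $r\le\beta$, so the $\alpha-r$ terms $g_{S-\alpha+1},\dots,g_{S-r}$ also have mean at least $1/\gamma$. The sequence is nonnegative and $r\le S-\alpha$, so (c) gives
$$\frac{\alpha-r}{\gamma}\ \le\sum_{j=S-\alpha+1}^{S-r}g_j\ \le\sum_{j=r+1}^{S-r}g_j\ \le\ \Delta_0+(S-2r)\Delta.$$
Thus every scheme satisfies (1), and so does every point of the closure $\mathfrak D^*$. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

Proposition 2 also gives the inner bound of [1] for problems that are not symmetric. Extend the function $\ell$ in (2) to nonnegative real vectors by the same formula. The set $\{\ell\ge1\}$ is exactly the union of the regions called $\mathfrak D_{\rm TQC}$ and $\mathfrak D_{\rm AME}$ in [1].

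**Corollary 4** ([1, Theorem 1]). *For arbitrary storage sets and erasure patterns, $\mathfrak D^*$ contains the convex hull of the upward closure of $\{\boldsymbol\Delta\in\mathbb R_+^{S+1}:\ell(\boldsymbol\Delta)\ge1\}$.*

**Proof.** The function $\ell$ is continuous and positively homogeneous, and $\ell>0$ implies $a>b$. Suppose $\ell(\boldsymbol\Delta)\ge1$. For all large $M$, Proposition 2 applies to $n_s=\lceil M\Delta_s\rceil$. As $M\to\infty$, the resulting cost vectors tend to $\boldsymbol\Delta/\ell(\boldsymbol\Delta)\le\boldsymbol\Delta$. The claim follows because $\mathfrak D^*$ is closed, upward closed and convex. ∎

The converse needs much less than full symmetry. Place the data servers on a circle, and call a set of consecutive servers an *arc*.

**Corollary 5.** *Theorem 1 remains true if the storage sets are any family of $\alpha$-sets containing all arcs of size $\alpha$, and the erasure patterns are any family of $\beta$-sets containing all arcs of size $\beta$.*

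**Proof.** Achievability is unchanged. In the converse, let $\pi$ list the servers around the circle, with a uniformly random starting point and direction. Each $\pi_j$ is still uniform on $[S]$. The distribution of $\pi$ is invariant under cyclic shift, which suffices for Lemma 3(a), and under reversal, which suffices for Lemma 3(c). Lemma 3(b) uses only the stream stored on the last $\alpha$ servers and the erasure of the last $\beta$ servers. Both sets are arcs. ∎
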